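# Sharp degrees for lifting curves simply

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest degree needed to lift a curve with at most $n$ self-intersections to a simple curve. The answer holds on every orientable surface of positive genus and negative Euler characteristic, for all $n$ above an absolute constant. For primitive curves it is $n+2$. We also determine the corresponding function of hyperbolic length up to an additive constant, on every cusped surface and on closed surfaces with small systole.

## 1. Introduction

Let $S$ be a connected orientable surface of finite type with $\chi(S)<0$. A *curve* is a nontrivial free homotopy class of loops. It is *primitive* if it is not a proper power. Write $\iota(\gamma)$ for the self-intersection number of $\gamma$. By Scott's theorem [Sc], $\gamma$ lifts to a simple closed curve in some finite cover. Let $\deg\gamma$ be the least degree of such a cover, and put
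$$f_S(n)=\max\{\deg\gamma:\iota(\gamma)\le n\}.$$
Let $f_S^{\rm prim}(n)$ be the same maximum over primitive curves. For a complete hyperbolic metric $\rho$, let $f_\rho(L)$ be the maximum of $\deg\gamma$ over closed geodesics of length at most $L$.

### Previous results

- Gaster [G], improving on Gupta–Kapovich [GK], proved $f_S(n)\ge f_S^{\rm prim}(n)\ge n+1$.
- Aougab, Gaster, Patel and Sapir [AGPS] proved $f_S(n)\le C(S)\,n$.
- Arenas and Neumann-Coto [AN] proved $f_S(n)<5(n+1)$ for all $S$. They also proved $f_S(n)\le n+1$ for planar $S$, which settles genus zero.
- With cusps, $C_1e^{L/2}\le f_\rho(L)\le C_2Le^{L/2}$ for large $L$ [G, AGPS]. The authors of [AGPS] ask which bound is sharp.
- Without cusps, work of Gaster and Patel [P] determines $f_\rho(L)$ for large $L$ as $L/\operatorname{sys}\rho$, up to a factor depending on $S$. See [AGPS, §1].

### New results

**Theorem A.** *There is an absolute constant $n_0$ such that, for every $S$ of positive genus and every $n\ge n_0$,*
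$$f_S^{\rm prim}(n)=n+2,\qquad f_S(n)=\begin{cases}n+2,&n\text{ even},\\ n+3,&n\text{ odd}.\end{cases}$$
*These values are lower bounds for every $n\ge1$. Moreover, there is an absolute constant $C$ such that $\deg\gamma\le\iota(\gamma)+C$ for every curve on every $S$.*

**Theorem B.** *Suppose $\rho$ has a cusp. For each cusp take the area of its largest embedded open horoball neighbourhood, and let $A$ be the least of these areas. Then*
$$f_\rho(L)=\frac{e^{L/2}}{A}+O_\rho(1).$$

**Theorem C.** *For each $g\ge2$ there is $\varepsilon_g>0$ with the following property. If $\rho$ is a closed hyperbolic surface of genus $g$ with systole $s\le\varepsilon_g$, then for $L\ge80s$,*
$$\lfloor L/s\rfloor\le f_\rho(L)\le\lfloor L/s\rfloor+2 .$$

Theorem B answers the question of [AGPS]. We do not compute $n_0$, and we do not determine $f_S(n)$ for $n<n_0$.

### Method

We cut $S$ into pieces in which $\gamma$ has local complexity $O(n^{3/4})$, apart from spirals inside pairs of pants. Spirals about different boundary curves can share the same sheets of a cover. This gives $\deg\gamma\le n$ unless one spiral accounts for nearly all the self-intersections. We treat that case exactly.

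Completing partial covers goes back to M. Hall and Stallings [St]. Lifting separate arcs to separate sheets, and doubling to match boundaries, appear in [AN]. Our crossing counts are in the spirit of [CL] and of the twisting inequalities in [AGPS]. The level-set argument in §4 is modelled on [LT].

We use the following published facts.

1. Every even permutation of $q$ points is a product of two $q$-cycles (Gleason; see [H], [Be]).
2. Every curve satisfies $\deg\gamma<5(\iota(\gamma)+1)$. If $S$ is closed, some essential simple closed curve meets $\gamma$ at most $2\sqrt{\iota(\gamma)}+1$ times [AN].
3. If $\delta$ is primitive, then $\iota(\delta^k)=k^2\iota(\delta)+k-1$ [GS].
4. Let a pair of pants have fundamental group $\langle\tau,\beta\rangle$ and boundary curves $\tau,\beta,\tau^{-1}\beta$. Then $\iota(\tau^n\beta)=n$ [G].

In §§2–5 we take $S$ compact and hyperbolic with geodesic boundary, and all implied constants are absolute. Covers may be disconnected, since we can pass to the component containing the lift.

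## 2. Building covers

### Partial covers

Let $\Lambda$ be a nonempty set of disjoint simple closed geodesics, called *cuffs*, which includes the components of $\partial S$. Cutting along $\Lambda$ gives the *pieces*. Let $\gamma$ be a closed geodesic that is not a power of a cuff. The cuffs cut the parametrised curve $\gamma$ into essential arcs, called *strands*. If $\gamma$ misses $\Lambda$, it is a single closed strand.

Cut each piece $F$ into hexagons by disjoint proper arcs, called *seams*, and let $\Gamma_F$ be the dual trivalent graph. A *partial cover* of $F$ is a finite graph $Y$ with a locally injective graph map to $\Gamma_F$. Taking one hexagon per vertex and gluing along one seam per edge gives a surface $\widehat Y\to F$. A *closed face* of $Y$ is a circle in $\widehat Y$ covering a component of $\partial F$. Its *degree* is the degree of that covering.

If $Y$ has at most $m$ vertices over each vertex of $\Gamma_F$, then it extends to a cover of degree $m$. Indeed, we can add vertices and then extend the partial matching over each edge.

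Call $Y$ *good* if the strands in $F$, after proper homotopies, have disjoint embedded lifts to $\widehat Y$ whose endpoints lie on pairwise distinct closed faces of degree 2. Any partial cover containing a good one is good.

There is a standard good partial cover $Y_F$. Let $T$ be the universal cover of $\Gamma_F$. Each boundary component of $\widetilde F$ runs along a line in $T$. Two such lines are disjoint or share exactly one edge. A lifted arc strand joins two distinct boundary components. Its *bridge* is the shortest path in $T$ between their lines, and is empty if the lines meet.

For each arc strand take two circles, each running twice around the boundary cycle of $\Gamma_F$ at one end of the strand. Join them by a copy of the bridge. If the bridge is empty, glue them along the common edge instead. For a closed strand, the *bridge* is its cyclically reduced edge path, and we take one circle mapping to that path. Let $Y_F$ be the disjoint union of these graphs.

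### Pairs of pants

For a pair of pants $P$, the graph $\Gamma_P$ has one black vertex, one white vertex, and three edges coloured $1,2,3$. Let $c_i$ be the boundary component that misses seam $i$. A partial cover is then a bipartite graph with a proper edge colouring by $1,2,3$.

An *$i$-path* is a reduced path avoiding colour $i$. Closed faces of degree $t$ over $c_i$ are cycles of length $2t$ avoiding colour $i$. The only closed faces of $Y_P$ are the circles of length 4 at the ends of the arc strands.

Let $w(Y)$ be the number of white vertices of $Y$, and let $h(Y)=\sum_v(3-\operatorname{val}v)$ be its *defect*.

**Lemma 2.1.** *Let $Y$ be a partial cover of a pair of pants with $z$ closed faces. Suppose $d>w(Y)+h(Y)$ and $d-z$ is odd. Then $Y$ extends to a cover of degree $d$ with exactly one additional closed face over each $c_i$.*

*Proof.* Attach a new white leaf for each colour missing at each black vertex. Then add isolated white vertices, at least one, until there are $d$ white vertices. This creates no closed face.

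Let $H_i$ be the set of white vertices missing colour $i$. All three sets have size $q=d-\#\{\text{black vertices}\}\ge1$. The maximal paths in colours $i,i+1$, including one-vertex paths, define bijections $\phi_i:H_i\to H_{i+1}$, with indices mod 3.

Add a set $Q$ of $q$ black vertices and attach it by bijections $\psi_i:Q\to H_i$. This gives a cover. Its new closed faces correspond to the cycles of the three permutations
$$\sigma_i=\psi_{i+1}^{-1}\phi_i\psi_i .$$
Fix $\psi_1$. Then $\pi=\sigma_3\sigma_2\sigma_1$ is fixed, and every factorisation of $\pi$ into three permutations arises from some choice of $\psi_2,\psi_3$.

The covering surface has Euler characteristic $-d$, so its number of boundary circles is congruent to $d$ mod 2. Hence the $\sigma_i$ have an odd number of cycles in total, and $\operatorname{sgn}\pi=(-1)^{q-1}$. Choose $\sigma_1$ to be a $q$-cycle. Then $\pi\sigma_1^{-1}$ is even, so by Fact 1 we can choose $\sigma_2$ and $\sigma_3$ to be $q$-cycles too. ∎

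Call covers of the pieces *compatible* if the two sides of each interior cuff have the same multiset of face degrees.

**Lemma 2.2.**

(a) *Let $m\ge1$ be an integer. Suppose each piece has a partial cover satisfying the following bounds.*

- *On a pair of pants: at most $w$ white vertices, defect at most $m$, and closed faces of total degree at most $m$.*
- *On any other piece: at most $m$ vertices over each vertex.*

*Then for every odd $d>w+38m$ these extend to compatible covers of degree $d$. If a cuff borders only pants and none of the given closed faces lies over it, then there is just one face over each of its sides.*

(b) *If the pieces have compatible good covers of degree $d$, then $\deg\gamma\le d$.*

*Proof.* (a) On pieces other than pants, first extend to covers of degree $m$. For each cuff $c$, let $\mu_c$ be the multiset of degrees of the closed faces now lying over its one or two sides. Its sum is at most $2m$. We arrange that the faces over each side of $c$ consist of two copies of $\mu_c$ and one further face. This gives both conclusions.

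On a pair of pants, add the missing members of the two copies of each $\mu_c$ as disjoint cycles. This adds at most $12m$ white vertices and at most $24m$ to the defect. The number of closed faces is now even, so Lemma 2.1 applies.

On any other piece $F$, take two copies of its degree $m$ cover. We need a further cover of odd degree $d-2m>36m$. Over each boundary circle it must have the still missing members of the two copies of $\mu_c$, and one more face. The missing members come in equal pairs. Cut $F$ into pants, and apply Lemma 2.1 on each to the disjoint union of the required cycles. The results have one face over each side of each auxiliary cutting curve, so they glue together.

(b) Lift the proper homotopies to obtain lifts of the strands themselves. Each passage of $\gamma$ through a cuff determines one lifted endpoint on each side. These lie on faces of degree 2 that contain no other endpoint. We can therefore glue the covers so that corresponding endpoints agree. This gives a closed lift of $\gamma$.

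In each covering piece the lifted strands are properly homotopic to disjoint embedded arcs, or to an embedded closed curve. Each boundary circle has at most one endpoint, so the sliding of endpoints can be undone by an isotopy rotating the boundary circles. The homotopies may thus be taken to fix the endpoints, and the lift is homotopic to a simple curve. ∎

### Sharing sheets

Consider the bridges in a pants piece $P$. A *run of type $i$* is a maximal $i$-path in a bridge, with at least two edges. A *switch* is a three-edge subpath of a bridge using all three colours. Consecutive runs overlap in the middle edge of a switch. Put
$$N_P=\#\text{strands}+\#\text{switches},\qquad W_P=\tfrac12\max_i\,(\text{total length of the runs of type }i).$$
There are at most $N_P$ runs.

In $Y_P$, the maximal $i$-path containing a run of type $i$ is not closed. It extends the run by one circle edge at each end where the bridge stops, and by nothing at any other end.

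**Lemma 2.3.** *The piece $P$ has a good partial cover with at most $W_P+O(N_P)$ white vertices, defect $O(N_P)$, and closed faces of total degree $O(N_P)$.*

*Proof.* For odd $p$, Lemma 2.1 applied to the empty graph gives a cover of degree $p$ with three faces. Split one of its black vertices into three leaves. Make each of these trivalent by attaching two new white leaves. The resulting graph $Z_p$ has $p+6$ white vertices, defect 12, and no closed face. For each $i$ it contains an $i$-path of length $2p+2$. The endpoints of these three paths are its six distinct leaves.

For each $i$, lay the runs of type $i$ end to end in $[0,2W_P]$, starting at 0. Their endpoints cut $[0,2W_P]$ into at most $N_P$ intervals. Over each interval lies at most one run of each type.

For each interval of length $u\ge20$, choose an odd $p$ with $u-10\le2p+2\le u-6$. In each run over this interval, choose a subpath of length $2p+2$ with white endpoints, at distance at least 2 from both ends of the interval. All these subpaths are disjoint in $Y_P$. Delete the interiors of the at most three subpaths over the interval. Replace them by the corresponding paths in a *single* copy of $Z_p$, attached at its leaves.

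The result is a partial cover. It is good, because the three paths in $Z_p$ follow disjoint boundary arcs of $\widehat Z_p$, and we can route the strands close to these arcs.

Only $O(N_P)$ vertices lie outside the copies of $Z_p$, and $\sum p\le W_P$. This proves the first two bounds. A closed face entering a copy of $Z_p$ would pass through an attaching vertex, which has valence 2. It would then be the maximal $i$-path containing a rerouted run, which is not closed. So closed faces use only the other $O(N_P)$ vertices. ∎

Lemmas 2.2 and 2.3 give our basic estimate.

**Proposition 2.4.** *Let $m\ge1$. Suppose $N_P\le m$ for every pants piece $P$, and that $Y_F$ has at most $m$ vertices over each vertex for every other piece $F$. Then*
$$\deg\gamma\le\max_PW_P+O(m),$$
*where an empty maximum is zero.*

Powers of simple curves are handled directly.

**Lemma 2.5.** *Let $c$ be simple. Then $\deg c^k\ge k$, with equality for odd $k$. For even $k$ we have $\deg c^k\le\max(k+2,80)$. If $k$ is even and $c$ is null-homologous, then $\deg c^k\ge k+2$.*

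*Proof.* The curve $c^k$ lifts simply exactly when the monodromy of $c$ has a cycle of length $k$. Take a pants decomposition having $c$ as a cuff.

For odd $k$, apply Lemma 2.1 on each pair of pants to the empty graph, with $d=k$, and glue. For even $k\ge18$, apply it instead to three disjoint faces of degree 2, one over each $c_i$, with $d=k+2$. For even $k\le16$, use Facts 2 and 3.

If $c$ is null-homologous, its monodromy is an even permutation. A cycle of even length must then be accompanied by another. ∎

## 3. Crossings in a pair of pants

In §§3–4, $\gamma$ is primitive and $n=\iota(\gamma)\ge1$. A *crossing* is an unordered pair of distinct parameter values with the same image. The geodesic $\gamma$ has exactly $n$ crossings.

The *ends* of a lifted strand in $\widetilde P$ are two boundary components, or two ends of $T$ if the strand is closed. Two lifted strands with interlacing ends cross. Different $\pi_1P$-orbits of such unordered pairs give different crossings.

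**Lemma 3.1.** *If $P$ contains $s$ strands, then $N_P\le12\sqrt n+4s$.*

*Proof.* Call two switches *opposite* if their middle edges have the same colour, but their outer edges at the black end have different colours. Lift two opposite switches so that their middle edges coincide. The two lifted bridges then meet in exactly that edge, and their ends interlace. Since this intersection determines the switches, different opposite pairs give different crossings.

Any four consecutive switches include an opposite pair. Indeed, if one of the three runs between them has odd length, the switches at its ends are opposite. If all three runs have even length, the four switches read $ijk,\ kij,\ jki,\ ijk$. The first and last middle edges are then an odd number of steps apart, so those switches are opposite.

Form $G$ disjoint groups of four consecutive switches, leaving at most three switches per strand. For some middle colour, each of the two kinds of switch occurs at least $G/3$ times. Hence $(G/3)^2\le n$, and there are at most $12\sqrt n+3s$ switches. ∎

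Let $\lambda$ be a boundary component of $\widetilde P$. Identify its line in $T$ with $\mathbb R$, with vertices at the integers. A generator $b$ of its stabiliser acts by $t\mapsto t+2$.

Any end of a lifted strand, other than $\lambda$ itself, has a *position* along $\lambda$. It either lies in the branch of $T$ attached at an integer $t$, or is the boundary component across the edge with midpoint $t$. In both cases its position is $t$. Positions respect the cyclic order around $\widetilde P$.

Suppose a lifted strand has a run $[u,v]$ along $\lambda$. Its ends have positions $x<y$, where $x=u-\frac12$ if the bridge stops at $u$, and $x=u$ otherwise. Similarly $y=v+\frac12$ or $y=v$. Call $[x,y]$ the *span* of the run. Strands whose spans strictly interlace must cross. In particular:

$$\text{the lifted strand crosses its translate by } b^j \text{ whenever } 0<2j<y-x.\tag{1}$$

**Lemma 3.2.**

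(a) *A run of length $r$ accounts for at least $r/2-O(1)$ crossings, and these are different for different runs.*

(b) *If all runs in $P$ have length at most $R$, then $3W_P\le n+R+O(N_P)$.*

*Proof.* Count only interlacing spans whose four endpoints are at mutual distance at least 3. The two lifted bridges then meet exactly in the overlap of the runs. This overlap has at least two edges, so it determines $\lambda$ and both runs. Thus no crossing is counted twice below.

A run of length $r$ interlaces in this way with at least $r/2-O(1)$ of its positive translates. This proves (a).

Let $r_1\ge r_2\ge\cdots$ be the lengths of the runs of a type attaining $W_P$. For $j\ge2$, at least $r_j/2-O(1)$ translates of the $j$th run interlace with the first run at each of its two ends. Therefore
$$n\ge\tfrac12\sum_jr_j+\sum_{j\ge2}r_j-O(N_P)=3W_P-r_1-O(N_P).\qquad∎$$

**Proposition 3.3.** *If $S$ has positive genus, then $f_S^{\rm prim}(n)\ge n+2$ for all $n\ge1$, and $f_S(n)\ge n+3$ for odd $n$.*

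*Proof.* Choose a one-holed torus in $S$. Its boundary $c$ is essential and null-homologous. For odd $n$, the curve $c^{n+1}$ gives the second bound, by Fact 3 and Lemma 2.5.

Cut the torus into a pair of pants with boundary curves $\tau,\beta,\tau^{-1}\beta$, labelled so that $\tau^{-1}\beta$ is conjugate to $\tau^{\pm1}$ in $\pi_1S$. The curve $g=\tau^n\beta$ is primitive, and $\iota(g)=n$ by Fact 4.

We may take $\tau$ and $\beta$ to be the edge paths with colours $12$ and $13$. Then $g$ has a run of length $2n+1$ along the axis of $\tau$. By (1), the axis of $g$ crosses its translates by $\tau,\dots,\tau^n$.

Let $H\ni g$ be a subgroup in whose cover $g$ is simple. Then $H$ contains none of $\tau,\dots,\tau^n$, so its index is at least $n+1$. Suppose the index is exactly $n+1$. Then $\tau$ acts on the cosets as an $(n+1)$-cycle, so $\tau^{n+1}\in H$. Hence $\tau^{-1}\beta=\tau^{-n-1}g$ lies in $H$. But a conjugate of $\tau^{\pm1}$ fixes no coset, which is a contradiction. ∎

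## 4. A decomposition independent of the topology

The *weight* $|\alpha|$ of a path transverse to $\gamma$ is its number of intersections with $\gamma$, counted with multiplicity. Closed geodesics minimise weight in their homotopy classes.

Put $K=\lceil2\sqrt n\rceil+1$. Call a simple closed geodesic $c$ *short* if $|c|\le K$. Each crossing splits $\gamma$ into two loops. Call $c$ *heavy* if, for at least $n^{3/4}$ crossings, one of the two loops is freely homotopic to a nonzero power of $c$. There are at most $2n^{1/4}$ heavy geodesics.

When working in a given piece, we perturb $\gamma$ slightly so that it has only double points and none lies on the boundary. This does not change the classes of the strands, the number of crossings, or the classes of their loops.

**Lemma 4.1.** *Let $F$ be a piece with no short geodesic in its interior. One can remove disjoint boundary collars from $F$, leaving a surface $F^0$, so that:*

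- *the boundary curve $c^0$ parallel to each $c\subset\partial F$ has $|c^0|\le\max(|c|,K)$;*
- *$F^0$ has a hexagon decomposition whose seams have weight $O(K)$.*

*Proof.* Among the surfaces $F^0$ satisfying the first condition, with boundary in general position, choose one containing the fewest double points.

The *level* of a region of $F^0\setminus\gamma$ is the least weight of a path from it to $\partial F^0$. Let $U_j$ be a thin regular neighbourhood of the union of the closures of the regions of level at most $j$. Its frontier consists of disjoint simple closed curves, and meets $\gamma$ only near double points.

Suppose the least level at a double point is $a$. All four half-edges there border a region of level at most $a+1$, and at least two border a region of level $a$. So this double point contributes only to the frontier of $U_a$, and contributes at most 2. The frontiers thus have total weight at most $2n$. Choose $j\le K$ for which the frontier has weight at most $K$.

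We claim that every component $e$ of this frontier bounds a disc. If not, the hypothesis on $F$ implies that $e$ cobounds an annulus with some $c^0$. The component of $U_j$ containing $c^0$ lies in this annulus. It has nonempty frontier, so it contains an edge of $\gamma$ bordering a region of level greater than $j$. This edge cannot reach $\partial F^0$, so it ends at a double point. Removing the annulus from $F^0$ contradicts minimality. This proves the claim.

The complement of the outermost discs is connected and contains $\partial F^0$, so it lies in $U_j$. Each disc meets $\gamma$ in at most $K/2$ arcs. Lifting to the universal cover shows that these arcs are embedded and pairwise cross at most once. From any point of the disc we can move up to one arc and follow alongside it to the boundary, with weight at most $K$. Hence every region has level at most $2K+2$.

Triangulate $F^0$ so that every edge has weight at most 2 and every vertex is joined to $\partial F^0$ by an edge path of weight at most $2K+2$. To do this, cover $\gamma$ by a small square at each double point and a thin rectangle along each edge. Add diagonals, and triangulate the rest arbitrarily.

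Take a spanning forest of least-weight paths to $\partial F^0$. A regular neighbourhood of its union with $\partial F^0$ is a collar. Extend the other interior edges along parallel copies of forest paths. This gives disjoint proper arcs of weight $O(K)$. Their dual graph is a spine of $F^0$ with one vertex per triangle, so it has valence at most 3. Prune leaves and suppress vertices of valence 2, discarding the corresponding arcs. The remaining arcs form a hexagon decomposition. ∎

**Proposition 4.2.** *One can choose cuffs and seams so that, for some $M=O(n^{3/4})$:*

(a) *every heavy cuff borders only pairs of pants;*

(b) *$N_P\le M$ for every pants piece $P$;*

(c) *for every other piece $F$, the graph $Y_F$ has at most $M$ vertices over each vertex.*

*Proof.* Start with $\Lambda=\partial S$. If $S$ is closed, start instead with one short geodesic, which exists by Fact 2. Apply the following steps to pieces $F$ other than pants for as long as possible.

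1. If $F$ has a short geodesic in its interior, add it to $\Lambda$.
2. Otherwise, if $F$ has a heavy boundary curve $c$, apply Lemma 4.1 and take a seam $\alpha$ ending on $c^0$. A regular neighbourhood of $\alpha$ and the one or two boundary curves it meets is an essential pair of pants. Add the geodesic representatives of its boundary curves to $\Lambda$.

Each step adds a cuff, so the process stops, and then (a) holds. After step 2, the chosen side of $c$ borders a pair of pants. So step 2 occurs at most $4n^{1/4}$ times.

Let $E$ be the sum of $\max(|c|-K,0)$ over the boundary circles of all pieces other than pants. Initially $E=0$, and step 1 does not increase it. In step 2, the new cuffs have total weight at most
$$2|\alpha|+\sum\max(|c|,K),$$
where the sum runs over the one or two old circles. These old circles leave the sum defining $E$, and each new cuff enters it at most once. So the new cuffs have weight at most $E+O(K)$, and $E$ grows by at most $O(K)$.

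All cuffs therefore have weight $O(Kn^{1/4})=O(n^{3/4})$. With Lemma 3.1 this gives (b).

Now let $F$ be a final piece other than a pair of pants. Apply Lemma 4.1 and extend the seams radially across the collars. In the collar of $c$, the curve $\gamma$ consists of at most $|c^0|$ arcs, each with an endpoint on $c^0$. An arc reaching $c$ can be made radial by sliding its endpoint along $c$, and it then misses the seams.

Consider an arc with both endpoints on $c^0$ and real winding number of absolute value $t$. It can be homotoped, fixing its endpoints, to meet each radial segment at most $\lceil t\rceil$ times. In the universal cover of the collar, the original arc crosses its translates by $1,\dots,\lceil t\rceil-1$. So it has at least $\lceil t\rceil-1$ crossings whose loops are nonzero powers of $c$. Since $c$ is not heavy,
$$\sum\lceil t\rceil\le n^{3/4}+|c^0|.$$

Thus, after proper homotopies, the strands meet each seam $O(n^{3/4})$ times in total. The bridges cross each seam no more often. Finally, each vertex of $\Gamma_F$ has three corners, so the circles at the ends of the strands contribute at most $6\max_c|c|$ vertices over it. This proves (c). ∎

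Fix this decomposition. Let $R$ be the greatest length of a run in any pants piece, or 0 if there are no runs. Proposition 2.4 and Lemma 3.2(b) give
$$\deg\gamma\le\frac{n+R}{3}+O(n^{3/4}).\tag{2}$$

By Lemma 3.2(a), $W_P\le n+O(n^{3/4})$. Passing from $\gamma$ to $\gamma^k$ multiplies $W_P$, $N_P$ and the vertex counts in (c) by at most $k$. Hence, for all $k\ge1$,
$$\deg\gamma^k\le k\bigl(n+O(n^{3/4})\bigr).\tag{3}$$

## 5. Proof of Theorem A

**Proposition 5.1.** *If $\gamma$ is primitive and $n=\iota(\gamma)$ exceeds an absolute constant, then $\deg\gamma\le n+2$.*

*Proof.* We may assume $\deg\gamma>n$. By (2), there is a run $J$ of length
$$R\ge2n-O(n^{3/4}).$$
By Lemma 3.2(a), the other runs in any one pants piece have total length $O(n^{3/4})$. So the standard partial cover of each pants piece has $O(n^{3/4})$ vertices outside $J$.

Say that $J$ has type 3 and lies in the piece $P$. Lift its strand to $\tilde\alpha\subset\widetilde P$. The run then goes along a boundary component $\lambda$, which covers a cuff $c$. Let $[x,y]$ be the span, and let $b$ generate the stabiliser of $\lambda$ as in §3.

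**Step 1: $\gamma$ misses $c$.** Otherwise some lifted arc strand $\tilde\alpha'$ ends on $\lambda$. It crosses every translate $b^j\tilde\alpha$ whose span contains the position of its other end in its interior. There are $R/2-O(1)$ such translates. The ordered pairs $(\tilde\alpha',b^j\tilde\alpha)$ lie in distinct orbits, so they give at least $R/4-O(1)$ crossings.

These differ from the $R/2-O(1)$ crossings given by the pairs $\{\tilde\alpha,b^j\tilde\alpha\}$. Indeed, in those pairs neither strand ends on the boundary component followed by the other's copy of $J$. So $n\ge3R/4-O(1)$, which is false for large $n$.

**Step 2: the crossings of the spiral are nested.** Let $\tilde\gamma\subset\mathbb H^2$ be the lift of $\gamma$ containing $\tilde\alpha$, and let $g$ generate its stabiliser. Put
$$k=\lceil(y-x)/2\rceil-1 .$$
By (1), $\tilde\gamma$ crosses $b^j\tilde\gamma$ for $1\le j\le k$.

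Let $\Pi_0$ be the geodesic perpendicular to both $\lambda$ and $\tilde\gamma$. Let $\Pi_j$ be its translate along $\lambda$ by $j/2$ times the translation length of $b$. Write $\sigma_j$ for the reflection in $\Pi_j$. Then $b^j=\sigma_j\sigma_0$, so $b^j\tilde\gamma=\sigma_j\tilde\gamma$. It follows that $\tilde\gamma$ meets $\Pi_j$ in a point $p_j$ for $|j|\le k$. These points occur in order along $\tilde\gamma$, and $b^jp_{-j}=p_j$.

Let $\Pi'$ be either of the two perpendiculars to $\tilde\gamma$ at half a period from $p_0$, with reflection $\sigma'$. Then $\sigma'\sigma_0=g^{\pm1}$. The line $\sigma'\lambda=g^{\pm1}\lambda$ is another lift of the simple geodesic $c$, so $\Pi'$ misses $\lambda$. Also $\Pi'$ misses every $\Pi_j$, because $\sigma'\sigma_j=g^{\pm1}b^{-j}$ is a nontrivial deck transformation and so has no fixed point. The connected set $\lambda\cup\bigcup_j\Pi_j$ therefore lies on one side of $\Pi'$.

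Thus $[p_{-k},p_k]$ is shorter than one period. The pairs $\{p_{-j},p_j\}$ give $k$ distinct crossings, with loops $c,c^2,\dots,c^k$. In particular
$$n-O(n^{3/4})\le k\le n.$$
So $c$ is heavy, and it borders only pairs of pants.

**Step 3: the case where $k<n$ or $n$ is odd.** Choose an odd $d$ with $k+2\le d\le n+2$. Then $2d\ge y-x+2$.

Let $J^*$ be the maximal 3-path of $Y_P$ containing $J$. It has length $r^*=\lceil y\rceil-\lfloor x\rfloor\le y-x+1$. Join its ends by a new 3-path $\nu$ of length $2d-r^*\ge1$, so that $J^*\cup\nu$ is a closed face of degree $d$. Then delete the middle of $J$, keeping only its first two and last two edges. The resulting partial cover $Y$ has $O(n^{3/4})$ vertices.

No closed face of $Y$ uses an edge of $\nu$. The face avoiding colour 3 has been broken by the deletion. For faces using colour 3 there are two cases.

- If $\nu$ has at least two edges, each of its edges has an endpoint missing colour 3.
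- If $\nu$ is one edge, then neither $x$ nor $y$ is an integer. Each end of $\nu$ then lies on a circle of length 4, next to the vertex where the bridge attaches. Its edge of colour 3 leads to the vertex opposite the attaching vertex. That vertex has no edge of the colour of $\nu$.

By Step 1, it follows that neither $Y$ nor the standard partial cover of any other pants piece has a closed face over $c$.

Apply Lemma 2.2(a) to $Y$ and to the standard partial covers of the other pieces. This is possible for large $n$, because $w,m=O(n^{3/4})$ and $d\ge n-O(n^{3/4})$. We obtain compatible covers of degree $d$ with a single face over each side of $c$.

In the cover of $P$, the face avoiding colour 3 has length $2d$. It contains the path formed by $\nu$ and the two retained ends of $J^*$. The rest of this face therefore has exactly the length, colours and endpoints of the deleted part of $J$.

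Bring the two loose ends of the strand close to this boundary circle, and join them along the rest of the face inside a thin collar. The new arc goes less than once around the circle. It misses the remainder of the lifted strands, none of which touches the circle. The completed strand follows its original bridge, so the cover of $P$ is good. The other covers are good by construction. Lemma 2.2(b) gives $\deg\gamma\le d\le n+2$.

**Step 4: the case where $k=n$ and $n$ is even.** Now the pairs $\{p_{-j},p_j\}$ are all the crossings of $\gamma$. Choose $g$ to translate in the direction from $p_{-n}$ to $p_n$. Base $\pi_1S$ at the image $p$ of $p_{-n}$, with $p_{-n}$ as its lift.

Let $\tau$ be the image of $[p_{-n},p_{-n+1}]$ followed by the image of $[p_{n-1},p_n]$. Let $\beta$ be the image of $[p_n,gp_{-n}]$. These are simple loops meeting only at $p$. As group elements, $\tau=b$ and $g=\tau^n\beta$.

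At $p$, one branch of $\gamma$ passes from $\beta$ to $\tau$ and the other from $\tau$ to $\beta$. So $\tau\beta$ is a figure eight. Its regular neighbourhood is a pair of pants $Q$ with boundary curves $\tau,\beta,\tau^{-1}\beta$. None is trivial, since $g\notin\langle b\rangle$. Extend $Q$ to a pants decomposition of $S$.

On each pair of pants apply Lemma 2.1, with $d=n+2$, to three vertex-disjoint faces of degree 1, one over each boundary curve. Gluing gives a cover of $S$ in which every cuff has cycle type $(n+1,1)$.

Let $\pi_1S$ act on the right on the fibre over $p$, and let $\xi$ be the fixed point of $\tau^{-1}\beta$. If $\tau$ fixed $\xi$, the cover of $Q$ would have a one-sheeted component. Its three faces would be the three faces of degree 1, contradicting their vertex-disjointness. So $\xi$ lies on the $(n+1)$-cycle of $\tau$, and
$$\xi g=\xi\tau^n\beta=\xi\tau^{-1}\beta=\xi .$$
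The stabiliser of $\xi$ thus contains $g$ but none of $b,\dots,b^n$. In the corresponding cover, $\gamma$ has a closed lift on which $p_{-j}$ and $p_j$ have different images for $1\le j\le n$. This lift is simple. ∎

*Proof of Theorem A.* The lower bounds are Proposition 3.3. For the upper bounds, let $\gamma$ be any curve with $n=\iota(\gamma)$ large.

- If $\gamma$ is primitive, then $\deg\gamma\le n+2$ by Proposition 5.1.
- If $\gamma=c^{n+1}$ with $c$ simple, Lemma 2.5 gives $\deg\gamma=n+1$ for even $n$, and $\deg\gamma\le n+3$ for odd $n$.
- Otherwise $\gamma=\delta^k$ with $\delta$ primitive, $k\ge2$ and $t=\iota(\delta)\ge1$. Then $n=k^2t+k-1$, so (3) gives
$$\deg\gamma\le n\,\frac{1+O(t^{-1/4})}{k}.$$
This is at most $n$, because $k\ge2$ and at least one of $k,t$ is large.

These bounds hold whenever $\iota(\gamma)\ge n_1$, for an absolute constant $n_1$. Curves with $\iota(\gamma)<n_1$ have degree less than $5n_1$ by Fact 2. The theorem follows with $n_0=C=5n_1$. ∎

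## 6. Hyperbolic length

We now use geodesic pants decompositions and their standard geodesic seams. The edges of a bridge then record consecutive seam crossings of the geodesic strand. Section 2 uses only that strands are essential, so it also applies after cusps are truncated beyond $\gamma$.

### Proof of Theorem B

In this proof constants may depend on $\rho$. Normalise a cusp to lie at $\infty$ in the upper half-plane, with stabiliser generated by $b(z)=z+1$. For a group element $g$, let $\kappa(g)$ be the lower left entry of its matrix in $SL_2(\mathbb R)$.

If $\kappa(g)\ne0$, the open horoball $\{\operatorname{Im}z>h\}$ is disjoint from its image under $g$ exactly when $h\ge1/|\kappa(g)|$. So the largest embedded neighbourhood of this cusp has area equal to the least nonzero value of $|\kappa|$. The axis of a hyperbolic element $g$ with translation length $\ell$ has Euclidean diameter
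$$\frac{\sqrt{\operatorname{tr}^2g-4}}{|\kappa(g)|}=\frac{2\sinh(\ell/2)}{|\kappa(g)|}.\tag{4}$$

*Lower bound.* Choose a cusp and an element $g_0$ with $\kappa(g_0)=A$. Then $g=b^kg_0$ has $\kappa(g)=A$ and trace $\operatorname{tr}g_0+kA$. For large $L$, choose $k$ with
$$2\cosh(L/2)-A<\operatorname{tr}g\le2\cosh(L/2).$$
The geodesic of $g$ has length at most $L$, and its axis has diameter $D=e^{L/2}/A-O(1)$. The axis crosses its translates by $b^j$ for $0<j<D$. A subgroup in whose cover $g$ is simple contains none of these $b^j$, so it has index at least $D$.

*Upper bound.* Fix a geodesic pants decomposition. Fix horoball neighbourhoods of the cusps with disjoint closures, so small that each meets no cuff and only the two seams running into its cusp. An excursion into one of them, along a semicircle of diameter $D$, has length $2\log D+O(1)$. It crosses the two seams alternately, $2D+O(1)$ times in total.

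Let $\gamma$ have length at most $L$. Suppose first that it has an excursion, and choose one with the largest diameter $D$. By (4), $D\le e^{L/2}/A$. The rest of $\gamma$ has length
$$t\le L-2\log D+O(1).$$
It contains $O(1+t)$ excursions, whose lengths $t_i$ have sum at most $t$. So it meets the cuffs and seams at most
$$O\Bigl(1+t+\sum_i(e^{t_i/2}-1)\Bigr)=O(e^{t/2})=O(e^{L/2}/D)$$
times.

The chosen excursion contains no switch. Hence $N_P=O(e^{L/2}/D)$ and $W_P\le D+O(e^{L/2}/D)$ for every $P$. Proposition 2.4 gives
$$\deg\gamma\le D+C_\rho\frac{e^{L/2}}{D}.$$
The right side is convex in $D$, and it equals $e^{L/2}/A+C_\rho A$ at both $D=C_\rho A$ and $D=e^{L/2}/A$. This proves the bound when $D\ge C_\rho A$.

If $D<C_\rho A$, or if there is no excursion, then $\gamma$ stays in a fixed compact set. In that case $\deg\gamma=O(L)$ by Proposition 2.4, or by Lemma 2.5 if $\gamma$ is a power of a cuff. ∎

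### Proof of Theorem C

The $\lfloor L/s\rfloor$-th power of a systole gives the lower bound, by Lemma 2.5.

For the upper bound, Bers' theorem gives a pants decomposition whose cuff lengths are bounded in terms of $g$ [Bu]. Powers of cuffs satisfy the bound by Lemma 2.5. Let $\gamma$ be any other closed geodesic of length at most $L$. Put $W=\sum_PW_P$ and $N=\sum_PN_P\ge1$.

A *passage* is the part of a strand between two consecutive seam crossings recorded by its bridge. There is $\eta=\eta(g)>0$ for which the following hold.

1. *Each passage has length at least $s/2$.* It joins two seams whose common perpendicular is half a cuff.
2. *The two passages of a switch have total length at least $\eta$.* By reflection they fold to a path in one hexagon meeting all three seams. These seams lie on the boundaries of three disjoint half-planes. Three such half-planes cannot all be very close to one point, since each would subtend an angle greater than $2\pi/3$ there.
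3. *Each arc strand has an initial segment of length $\eta$ that overlaps no passage.* The first lifted seam of a nonempty bridge is disjoint from the lifted cuff where the strand starts. Reflection in this seam takes that lift to another lift of the same cuff. So the collar lemma [Bu] bounds the distance from the cuff to the seam from below. If the bridge is empty, the collar lemma applies to the whole strand.

A run of length $r$ has $r-1$ passages. Apply the first estimate to all but the first and last passage of each run. Switches use only these excluded passages, and each passage belongs to at most two switches. Adding the three estimates gives
$$L\ge\frac s2(2W-3N)+\frac\eta2N.$$
Equivalently,
$$\frac Ls\ge W+\Bigl(\frac{\eta}{2s}-\frac32\Bigr)N .$$
Proposition 2.4 gives $\deg\gamma\le W+C_0N$ for an absolute constant $C_0$. Hence $\deg\gamma\le L/s$ whenever $s\le\varepsilon_g:=\eta/(2C_0+3)$. ∎

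## References

[AGPS] T. Aougab, J. Gaster, P. Patel, J. Sapir, *Building hyperbolic metrics suited to closed curves and applications to lifting simply*, Math. Res. Lett. 24 (2017). arXiv:1603.06303.

[AN] M. Arenas, M. Neumann-Coto, *Measuring complexity of curves on surfaces*, Geom. Dedicata 204 (2020). arXiv:1712.06671.

[Be] E. Bertram, *Even permutations as a product of two conjugate cycles*, J. Combin. Theory Ser. A 12 (1972).

[Bu] P. Buser, *Geometry and Spectra of Compact Riemann Surfaces*, Birkhäuser, 1992.

[CL] M. Cohen, M. Lustig, *Paths of geodesics and geometric intersection numbers I*, in Ann. of Math. Stud. 111 (1987).

[G] J. Gaster, *Lifting curves simply*, Int. Math. Res. Not. (2016). arXiv:1501.00295.

[GK] N. Gupta, I. Kapovich, *The primitivity index function for a free group, and untangling closed curves on hyperbolic surfaces*, Math. Proc. Cambridge Philos. Soc. 166 (2019). arXiv:1411.5523.

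[GS] M. de Graaf, A. Schrijver, *Making curves minimally crossing by Reidemeister moves*, J. Combin. Theory Ser. B 70 (1997).

[H] D. Husemoller, *Ramified coverings of Riemann surfaces*, Duke Math. J. 29 (1962).

[LT] R. Lipton, R. Tarjan, *A separator theorem for planar graphs*, SIAM J. Appl. Math. 36 (1979).

[P] P. Patel, *On a theorem of Peter Scott*, Proc. Amer. Math. Soc. 142 (2014). arXiv:1204.5135.

[Sc] P. Scott, *Subgroups of surface groups are almost geometric*, J. London Math. Soc. (2) 17 (1978); correction, 32 (1985).

[St] J. Stallings, *Topology of finite graphs*, Invent. Math. 71 (1983).
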